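# Which sets of λ-terms are intersection types?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polonsky and Statman proved that every strongly normalizing λ-term is, up to βη, the only inhabitant of some intersection typing. We determine all sets of terms that can be defined in this way. A set of βη-normal forms is the set of normal inhabitants of a typing if and only if it is regular and bounded, and one type atom always suffices. Moreover, any typing can be refined, by splitting its atoms, to keep exactly those inhabitants whose normal forms have a prescribed regular property. It follows that the definable sets are closed under union and difference, and that inhabitation is undecidable with one atom. Normal forms of size $n$ have one-atom uniqueness typings of size $O(n\log n)$, and this is optimal.

## 1. Introduction

We work in the intersection type system CDV without $\omega$, as presented in [PS, §2.1] and recalled in §2.

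Let $V$ be a finite set of variables and $\Lambda(V)$ the set of untyped terms with free variables in $V$, modulo α-conversion. Write $\mathrm{nf}(M)$ for the βη-normal form of $M$. A *typing over $V$* is a pair $\tau=(\Gamma,A)$ with $\operatorname{dom}\Gamma=V$. We call $A$ its *goal*. Put

$$\mathrm{Inh}(\tau)=\{M:\Gamma\vdash M:A\},\qquad L(\tau)=\{\mathrm{nf}(M):M\in \mathrm{Inh}(\tau)\}.$$

By subject reduction, $L(\tau)$ is the set of βη-normal inhabitants of $\tau$. A *uniqueness typing* for $M$ is a typing with $M\in\mathrm{Inh}(\tau)$ and $L(\tau)=\{\mathrm{nf}(M)\}$.

### Previous results

- Polonsky and Statman [PS] proved that every strongly normalizing (SN) term has a uniqueness typing. For a β-normal term, they give a typing whose β-normal inhabitants are its η-reducts. The number of atoms they use grows with the term. An earlier arXiv version of their paper also announced an analogue for finite sets, so I do not claim the finite case with unrestricted atoms as new.
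- For *simply typed* terms, Salvati [Sa] defined recognizable languages by finite models and described them by intersection types refining a simple type. Singletons are recognizable by Statman's finite completeness theorem [St]. Moreau and Nguyễn [MN] give further characterizations of these languages.
- Inhabitation is undecidable [U]. Salvati, Manzonetto, Gehrke and Barendregt [SMGB] showed that two atoms suffice for this.

I know of no earlier characterization of the sets $L(\tau)$ for unrestricted intersection types.

### Regular and bounded sets

An *automaton* is a finite nonempty set $Q$ with arbitrary operations $\cdot:Q\times Q\to Q$ and $\ell:Q^Q\to Q$. No equations are assumed. Given an environment $\rho$ assigning states to variables, it evaluates terms by

$$[\![x]\!]\rho=\rho(x),\qquad [\![MN]\!]\rho=[\![M]\!]\rho\cdot[\![N]\!]\rho,\qquad [\![\lambda x.M]\!]\rho=\ell\big(p\mapsto[\![M]\!]\rho[x:=p]\big).$$

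A set $R\subseteq\Lambda(V)$ is **regular** if $R=\{M:[\![M]\!]\rho\in F\}$ for some automaton, some $\rho:V\to Q$ and some $F\subseteq Q$. This is Salvati's recognizability, applied to the higher-order abstract syntax of untyped terms (see [MN, §2]).

A β-normal term has the form $N=\lambda x_1\dots x_l.\,yN_1\dots N_m$. Its *nodes* are $N$ and, recursively, the nodes of the $N_i$. Rename all bound variables apart and assign *levels* to variables as follows.

- Free variables, and variables bound in the prefix of the root, have level $0$.
- A variable bound in the prefix of an argument of $y$ has level one more than $y$.

The term is *$b$-bounded* if all levels are at most $b$ and $l,m\le b$ at every node. A set is **bounded** if, for some $b$, all its members are $b$-bounded. This does not bound the depth of terms. For example, the Church numerals are $2$-bounded.

### New results

**Theorem A (characterization).** For a set $S\subseteq\Lambda(V)$ of βη-normal forms, the following are equivalent.

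1. $S=L(\tau)$ for some typing $\tau$ over $V$.
2. $S=L(\tau)$ for some typing $\tau$ over $V$ containing only one atom.
3. $S$ is regular and bounded.

When these hold, the typing in (2) can be chosen to type any finitely many prescribed SN terms of $\Lambda(V)$ whose normal forms lie in $S$.

Finite sets are regular and bounded, so the uniqueness theorem of [PS] is the case $|S|=1$ without the restriction on atoms.

Call $\tau'$ a *splitting* of $\tau$ if some substitution of atoms for atoms turns $\tau'$ into $\tau$, up to equivalence of types. The next theorem describes all inhabitants exactly, whether normal or not.

**Theorem B (comprehension).** For every typing $\tau$ over $V$ and every regular $R\subseteq\Lambda(V)$, there is a splitting $\tau'$ of $\tau$ with

$$\mathrm{Inh}(\tau')=\{M\in\mathrm{Inh}(\tau):\mathrm{nf}(M)\in R\}.$$

In particular, *every* typing of a term $M$ splits into a uniqueness typing for $M$. It also splits into a typing that loses exactly the inhabitants βη-equal to $M$.

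The *size* of a term or type is the size of its syntax tree. The size of a typing is the total size of its types.

**Theorem C (sharp uniqueness typings).**

1. Every SN term $M$ has a one-atom typing whose β-normal inhabitants are exactly the η-reducts of the β-normal form of $M$.
2. If $M$ is β-normal of size $n\ge2$, this typing can be taken of size $O(n\log n)$.
3. Over any fixed finite set of atoms, there are closed βη-normal forms of arbitrarily large size $n$ all of whose uniqueness typings have size $\Omega(n\log n)$.

By subject reduction, no typing of $M$ has fewer β-normal inhabitants than the one in (1).

**Corollary D.**

1. The sets $L(\tau)$ over $V$ are effectively closed under union, intersection and difference.
2. It is undecidable whether a one-atom type has a closed inhabitant.
3. For each fixed closed SN term $M$, it is undecidable whether a given one-atom typing $(\emptyset,A)$ of $M$ is a uniqueness typing.

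Encoding finite function tables by intersection types is an idea from [Sa, SMGB]. The obstacle outside the simply typed setting is that one subterm may be used at several arities. Different branches of a derivation then see different η-expansions of it, and there is no single long normal form on which to run an automaton. We overcome this by showing that every automaton can be replaced by one that validates η and agrees with it on η-normal terms (Proposition 3.2).

## 2. The type system

Types are given by $A::=\alpha\mid A\to A\mid A\cap A$. The preorder $\le$ is the least one for which $\cap$ is a meet, $\to$ is antitone on the left and monotone on the right, and $(A\to B)\cap(A\to C)\le A\to(B\cap C)$. Write $\sim$ for the associated equivalence. The typing rules are the simply typed rules, $\cap$-introduction and subsumption.

A *path* is a type $A_1\to\dots\to A_n\to\alpha$, and $n\ge0$ is its *arity*. The *components* of a type are the paths given by

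$$c(\alpha)=\{\alpha\},\qquad c(A\cap B)=c(A)\cup c(B),\qquad c(A\to B)=\{A\to P:P\in c(B)\}.$$

We use the following standard facts (see [BDS, Part III] and [PS, §§3–4]).

**Fact 1.** $A\sim\bigcap c(A)$. We have $A\le B$ iff each component of $B$ is above some component of $A$. For paths, $A_1\to\dots\to A_m\to\alpha\le B_1\to\dots\to B_n\to\beta$ iff $m=n$, $\alpha=\beta$ and $B_i\le A_i$ for all $i$.

**Fact 2.** Derivability is preserved by substituting types for atoms, lowering the types in the context, and adding or deleting unused variables. An abstraction has no atomic type, and $\Gamma\vdash\lambda x.M:A\to B$ iff $\Gamma,x:A\vdash M:B$. For a path $P$, we have $\Gamma\vdash xM_1\dots M_m:P$ iff $\Gamma(x)$ has a component $A_1\to\dots\to A_m\to P'$ with $P'\le P$ and $\Gamma\vdash M_i:A_i$ for all $i$.

**Fact 3.** A term is typable iff it is SN. Typings are preserved by β- and η-reduction. Consequently, for fresh $x$, we have $\Gamma\vdash M:A\to B$ iff $\Gamma,x:A\vdash Mx:B$.

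**Fact 4.** If $\Gamma\vdash U[x:=N]\vec M:A$ and $N$ has some type in $\Gamma$, then $\Gamma\vdash(\lambda x.U)N\vec M:A$. (Give $x$ the intersection of that type and all types assigned to the substituted copies of $N$.)

For a typing $\tau$, let $\Sigma(\tau)$ be the finite set of subexpressions of its types, and let $\Pi(\tau)=\bigcup_{B\in\Sigma(\tau)}c(B)$. Then

$$B\to P\in\Pi(\tau)\quad\Longrightarrow\quad B\in\Sigma(\tau)\ \text{ and }\ P\in\Pi(\tau).\tag{1}$$

*SN induction* means lexicographic induction on the length of the longest β-reduction of a term and then on its size.

### Long derivations

Define $\Vdash$ by the following rules, modelled on the inductive description of SN terms in [vRS].

- **(∩)** From $\Gamma\Vdash M:A$ and $\Gamma\Vdash M:B$, infer $\Gamma\Vdash M:A\cap B$.
- **(→)** From $\Gamma,x:A\Vdash Mx:B$ with $x$ fresh, infer $\Gamma\Vdash M:A\to B$.
- **(var)** If $A_1\to\dots\to A_n\to\alpha\in c(\Gamma(x))$ and $\Gamma\Vdash M_i:A_i$ for all $i$, infer $\Gamma\Vdash xM_1\dots M_n:\alpha$.
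- **(β)** From $\Gamma\Vdash U[x:=N]\vec M:\alpha$ and $\Gamma\Vdash N:B$, infer $\Gamma\Vdash(\lambda x.U)N\vec M:\alpha$.

**Lemma 2.1.** $\Gamma\Vdash M:A$ iff $\Gamma\vdash M:A$.

*Proof.* The four rules are admissible for $\vdash$ by Facts 2–4. For the converse, induction on $A$ shows:

(∗) $\Gamma\Vdash M:A$ iff $\Gamma,\vec y:\vec B\Vdash M\vec y:\beta$ for every component $B_1\to\dots\to B_k\to\beta$ of $A$, where $\vec y$ is fresh.

First we show that $\Gamma(x)\le A$ implies $\Gamma\Vdash x:A$, by induction on the total size of $\Gamma(x)$ and $A$. Given a component $\vec B\to\beta$ of $A$, Fact 1 gives a component $\vec A\to\beta$ of $\Gamma(x)$ with $B_i\le A_i$. By induction, $\Gamma,\vec y:\vec B\Vdash y_i:A_i$. Now apply (var) and (∗).

For general $\Gamma\vdash M:A$, use SN induction on $M$. Fix a component $B_1\to\dots\to B_k\to\beta$ of $A$ and put $\Delta=\Gamma,\vec y:\vec B$. We need $\Delta\Vdash M\vec y:\beta$.

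- Suppose $M=xM_1\dots M_m$. By Fact 2, $\Gamma(x)$ has a component $A_1\to\dots\to A_{m+k}\to\beta$ with $\Delta\vdash M_i:A_i$ and $B_j\le A_{m+j}$. Apply the induction hypothesis to the $M_i$ and the preceding paragraph to the $y_j$. Then use (var).
- Suppose $M=(\lambda x.U)N\vec M$. Subject reduction, the induction hypothesis and (∗) give $\Delta\Vdash U[x:=N]\vec M\vec y:\beta$. The proper subterm $N$ is typable in $\Delta$, so the induction hypothesis applies to it too. Use (β).
- Suppose $M$ is an abstraction. Then $k\ge1$, and we may write $M=\lambda y_1.U$ with $\Gamma,y_1:B_1\vdash U:B_2\to\dots\to B_k\to\beta$. The induction hypothesis and (∗) give $\Delta\Vdash Uy_2\dots y_k:\beta$. Also $\Delta\Vdash y_1:B_1$. Use (β). ∎

## 3. Automata and η-conversion

**Lemma 3.1.**

1. The regular subsets of $\Lambda(V)$ form a Boolean algebra.
2. If $R\subseteq\Lambda(V)$ is regular and $x\notin V$, then $\{N\in\Lambda(V\cup\{x\}):\lambda x.N\in R\}$ is regular.
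3. Finite sets are regular.

*Proof.* (1) For complement, complement $F$. To run two automata together, fix states $q_i\in Q_i$ and use $Q_1\times Q_2$, with coordinatewise application and

$$\ell(f)=\big(\ell_1(p\mapsto\pi_1f(p,q_2)),\ \ell_2(p\mapsto\pi_2f(q_1,p))\big).$$

By induction on terms, evaluation is coordinatewise.

(2) This set is a Boolean combination of the regular sets $\{N:[\![N]\!]\rho[x:=p]=q\}$ for $p,q\in Q$.

(3) Let $n\ge1$ bound the sizes of the given terms, and take a finite set of variables $W\supseteq V$ with $|W|>2n$. The states are $\bot$ and the terms in $\Lambda(W)$ of size at most $n$. Application is syntactic application when the result is a state, and $\bot$ otherwise.

Let $\ell(f)$ be the state $\lambda z.U$ satisfying $f(w)=U[z:=w]$ for all $w\in W$, or $\bot$ if there is none. There is at most one such state, because some $w\in W$ is fresh for any two candidates.

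For environments $\rho$ with values in $W$, induction shows that $[\![M]\!]\rho$ is $M$ with its free variables renamed by $\rho$ if $M$ has size at most $n$, and is $\bot$ otherwise. Take $\rho$ to be the inclusion of $V$. ∎

Write $\mathrm{app}_s$ for the function $t\mapsto s\cdot t$. Call an automaton **extensional** if $\ell(\mathrm{app}_s)=s$ for every state $s$. In such an automaton $[\![\lambda x.Mx]\!]\rho=[\![M]\!]\rho$ whenever $x\notin\mathrm{FV}(M)$. Evaluation is compositional, so it is invariant under η-conversion.

**Proposition 3.2.** For every automaton $Q$ there are an extensional automaton $Q'$ and maps $\iota:Q\to Q'$ and $\pi:Q'\to Q$ such that, for all $M$ and $\rho$,

$$\pi\big([\![M]\!]'(\iota\circ\rho)\big)=[\![\mathrm{nf}_\eta(M)]\!]\rho .$$

The proof probes a binder with a marked state, as in the recognition of affine terms in [MN].

*Proof.* Let $G=Q\times\{\mathsf v,\mathsf a,\mathsf n\}$ and $Q'=G\sqcup\{*,\sharp,e,\bot\}$. Call $\sharp,e,\bot$ *marked* and all other states *unmarked*. Fix $q_0\in Q$. Put $\iota(q)=(q,\mathsf v)$ and $g_0=\iota(q_0)$. Let $\pi$ be the first projection on $G$ and be $q_0$ elsewhere.

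Define $s\cdot t$ by the first applicable clause:

1. If $t=*$, it is $s$.
2. If $s$ is unmarked and $t=\sharp$, it is $e$.
3. If $s$ or $t$ is marked, it is $\bot$.
4. If $s=*$, it is $*$.
5. If $s=(q,i)$ and $t=(p,j)$, it is $(q\cdot p,\mathsf a)$ when $j=\mathsf v$, and $(q\cdot p,\mathsf n)$ otherwise.

By clause 1, the map $s\mapsto\mathrm{app}_s$ is injective. We may therefore define

$$\ell'(f)=\begin{cases}s&\text{if }f=\mathrm{app}_s,\\ \bot&\text{otherwise, if }f(g_0)\text{ is marked},\\ (\ell(\pi\circ f\circ\iota),\mathsf n)&\text{otherwise.}\end{cases}$$

This automaton is extensional. The state $s\cdot t$ is marked iff $s$ or $t$ is marked, and $\ell'(f)$ is marked iff $f(g_0)$ is marked. By induction, for every term $M$ and every environment $\theta$ in $Q'$,

$$[\![M]\!]'\theta\text{ is marked}\iff\theta(x)\text{ is marked for some }x\in\mathrm{FV}(M).\tag{2}$$

Let $\mathrm{tag}(N)$ be $\mathsf v$ if $N$ is a variable, $\mathsf a$ if $N$ is an application whose argument is a variable, and $\mathsf n$ otherwise. We claim that, for η-normal $N$ and all $\rho$,

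$$[\![N]\!]'(\iota\circ\rho)=\big([\![N]\!]\rho,\mathrm{tag}(N)\big).\tag{3}$$

We use induction on $N$. Variables and applications are immediate. Let $N=\lambda x.M$, and consider its *table* $f(t)=[\![M]\!]'\big((\iota\circ\rho)[x:=t]\big)$. By induction,

$$f(\iota(p))=\big([\![M]\!]\rho[x:=p],\mathrm{tag}(M)\big).$$

In particular $f(g_0)\in G$. So (3) follows once we show that $f$ is not of the form $\mathrm{app}_s$.

Suppose $f=\mathrm{app}_s$. Since $s\cdot g_0\in G$, we have $s\in G$ and $\mathrm{tag}(M)=\mathsf a$. Thus $M=Uy$ for a variable $y$. With $\theta=(\iota\circ\rho)[x:=\sharp]$, we obtain

$$e=s\cdot\sharp=f(\sharp)=[\![U]\!]'\theta\cdot\theta(y).$$

As $\theta(y)\ne*$, the last product can equal $e$ only by clause 2. Hence $\theta(y)=\sharp$ and $[\![U]\!]'\theta$ is unmarked. So $y=x$, and $x\notin\mathrm{FV}(U)$ by (2). Then $N$ is an η-redex, a contradiction.

This proves (3). The proposition follows because evaluation in $Q'$ is η-invariant. ∎

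**Corollary 3.3.**

1. If $R\subseteq\Lambda(V)$ is regular, then $\{M\in\Lambda(V):\mathrm{nf}_\eta(M)\in R\}$ is recognized by an extensional automaton.
2. The set of βη-normal forms in $\Lambda(V)$ is regular.

*Proof.* Part (1) is immediate.

For (2), take any $Q'$ constructed above, with the constant environment $g_0$. The table of an η-redex has the form $\mathrm{app}_s$, and we have just shown that the table of an η-normal abstraction does not. So a term contains an η-redex iff one of its abstraction subterms has such a table.

To detect this, use the states $Q'\times\{0,1\}$ and the constant environment $(g_0,0)$. Put $(s,i)\cdot(t,j)=(s\cdot t,i\vee j)$. For a table $f$, let $f_1(t)=\pi_1f(t,0)$ and $\ell(f)=(\ell'(f_1),i)$, where $i=1$ iff $\pi_2f(g_0,0)=1$ or $f_1$ is some $\mathrm{app}_s$. The second coordinate of the value of a term is then $0$ exactly when the term is η-normal.

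For β-normality, use the states $\mathsf{ne},\mathsf{abs},\mathsf{bad}$, and give variables the value $\mathsf{ne}$. Let $s\cdot t=\mathsf{ne}$ if $s=\mathsf{ne}$ and $t\ne\mathsf{bad}$, and $\mathsf{bad}$ otherwise. Let $\ell(f)=\mathsf{bad}$ if $f(\mathsf{ne})=\mathsf{bad}$, and $\mathsf{abs}$ otherwise. A term is β-normal iff its value is not $\mathsf{bad}$. Intersect the two regular sets. ∎

## 4. Proof of Theorem B

Fix an extensional automaton $Q$. For a normalizing term $M$, put $\|M\|\rho=[\![\mathrm{nf}(M)]\!]\rho$. This value is βη-invariant, and by extensionality it equals $[\![\mathrm{nf}_\beta(M)]\!]\rho$. With products associated to the left, we therefore have

$$\|xM_1\dots M_n\|\rho=\rho(x)\cdot\|M_1\|\rho\cdots\|M_n\|\rho,\tag{4}$$

$$\|M\|\rho=\|\lambda x.Mx\|\rho=\ell\big(p\mapsto\|Mx\|\rho[x:=p]\big)\qquad(x\text{ fresh}).\tag{5}$$

Introduce an atom $\alpha_F$ for every atom $\alpha$ and every $F\subseteq Q$. For each type $A$ and state $q$ we define a type $A^q$ and a finite nonempty set of types $T(A,q)$. The type $A^q$ will be assumed of a variable of value $q$. The types in $T(A,q)$ will certify that a term has value $q$. The definition is by simultaneous recursion on $A$:

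$$\alpha^q=\bigcap_{F\ni q}\alpha_F,\qquad (A\cap B)^q=A^q\cap B^q,\qquad (A\to B)^q=\bigcap_{p\in Q}\ \bigcap_{C\in T(A,p)}(C\to B^{q\cdot p}),$$

$$T(\alpha,q)=\{\alpha^q\},\qquad T(A\cap B,q)=\{C\cap D: C\in T(A,q),\ D\in T(B,q)\},$$

$$T(A\to B,q)=\Big\{\bigcap_{p\in Q}(A^p\to D_p)\ :\ f\in Q^Q,\ \ell(f)=q,\ D_p\in T(B,f(p))\text{ for all }p\Big\}.$$

Finite intersections are ordered and bracketed in some fixed way. The last set is nonempty because $\ell(\mathrm{app}_q)=q$.

Induction on $A$ gives two observations.

**(E)** The erasing substitution $\alpha_F\mapsto\alpha$ sends $A^q$, and every member of $T(A,q)$, to a type equivalent to $A$.

**(C)** The components of $A^q$ are exactly the paths $C_1\to\dots\to C_n\to\alpha_F$ for which there are a component $A_1\to\dots\to A_n\to\alpha$ of $A$ and states $p_i$ with $C_i\in T(A_i,p_i)$ and $q\cdot p_1\cdots p_n\in F$.

For an environment $\rho$, define the context $\Gamma^\rho$ by $\Gamma^\rho(x)=\Gamma(x)^{\rho(x)}$.

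**Lemma 4.1.** If $\Gamma\vdash M:A$, then for every $\rho$ there is $C\in T(A,\|M\|\rho)$ with $\Gamma^\rho\vdash M:C$.

*Proof.* Use induction on a long derivation of $\Gamma\Vdash M:A$. The case (∩) is immediate.

(→) Let $A=A_1\to B$ and $f(p)=\|Mx\|\rho[x:=p]$. For each $p$, the induction hypothesis gives $D_p\in T(B,f(p))$ with $\Gamma^\rho,x:A_1^p\vdash Mx:D_p$. By Fact 3, $\Gamma^\rho\vdash M:\bigcap_p(A_1^p\to D_p)$. By (5), $\ell(f)=\|M\|\rho$, so this type lies in $T(A,\|M\|\rho)$.

(var) The induction hypothesis gives $\Gamma^\rho\vdash M_i:C_i$ with $C_i\in T(A_i,\|M_i\|\rho)$. By (C) and (4), $\Gamma^\rho\vdash M:\alpha_F$ for every $F$ containing $\|M\|\rho$. Intersect these types.

(β) The term and its head contractum have the same value $q$. By induction, in the context $\Gamma^\rho$ the contractum has type $\alpha^q$ and the argument of the redex is typable. Apply Fact 4. ∎

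**Lemma 4.2.** Suppose $\Gamma^\rho\vdash M:C$.

1. If $C=\alpha_F$, then $\|M\|\rho\in F$.
2. If $C\in T(A,q)$, then $\|M\|\rho=q$.

*Proof.* Use induction on the height of a long derivation of $\Gamma^\rho\Vdash M:C$, for all $\Gamma$ and $\rho$. At each height we prove (1) before (2).

For (1), the last rule is (β) or (var). For (β), apply the induction hypothesis to the first premise. For (var), we have $M=xM_1\dots M_n$. By (C), the premises are $\Gamma^\rho\Vdash M_i:C_i$, where $C_i\in T(A_i,p_i)$ and $\rho(x)\cdot p_1\cdots p_n\in F$. By induction, $\|M_i\|\rho=p_i$. Now use (4).

For (2), consider the form of $A$.

- If $A=\alpha$, some subderivation, possibly the whole derivation, concludes $\Gamma^\rho\Vdash M:\alpha_{\{q\}}$. Apply (1).
- If $A=A_1\cap A_2$, apply the induction hypothesis to the first premise.
- If $A=A_1\to B$, write $C=\bigcap_p(A_1^p\to D_p)$ with $D_p\in T(B,f(p))$ and $\ell(f)=q$. For each $p$, a proper subderivation concludes $\Gamma^\rho,x:A_1^p\Vdash Mx:D_p$. Its context is $(\Gamma,x:A_1)^{\rho[x:=p]}$. By induction, $\|Mx\|\rho[x:=p]=f(p)$. By (5), $\|M\|\rho=\ell(f)=q$. ∎

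The two lemmas and (E) give

$$\Gamma^\rho\vdash M:\alpha_F\quad\iff\quad\Gamma\vdash M:\alpha\ \text{ and }\ \|M\|\rho\in F.\tag{6}$$

**Proof of Theorem B.** Let $\tau=(\Gamma,A)$, and list the components of $A$ as

$$P_j=A_{j1}\to\dots\to A_{jn_j}\to\alpha_j\qquad(1\le j\le k).$$

Choose disjoint lists $\vec x_j=x_{j1},\dots,x_{jn_j}$ of fresh variables. The set

$$R_1=\{N\in\Lambda(V\cup\vec x_1):\mathrm{nf}_\eta(\lambda\vec x_1.N)\in R\}$$

is regular by Corollary 3.3(1) and Lemma 3.1(2). It is η-invariant, so Corollary 3.3(1) shows that it is recognized by an extensional automaton $Q$. Let $\rho$ be its environment and $F_1$ its accepting set.

Extend $\rho$ arbitrarily to the other lists $\vec x_j$, and put $F_j=Q$ for $j>1$. Define

$$P'_j=A_{j1}^{\rho(x_{j1})}\to\dots\to A_{jn_j}^{\rho(x_{jn_j})}\to(\alpha_j)_{F_j},\qquad\tau'=\Big(\Gamma^\rho,\ \bigcap_jP'_j\Big).$$

By (E), $\tau'$ is a splitting of $\tau$. For $M\in\Lambda(V)$, Fact 3 and (6), applied to $M\vec x_j$, give

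$$\Gamma^\rho\vdash M:P'_j\quad\iff\quad\Gamma\vdash M:P_j\ \text{ and }\ \|M\vec x_j\|\rho\in F_j.$$

For $j>1$ the last condition is vacuous. For $j=1$ it says that $\mathrm{nf}(M\vec x_1)\in R_1$. Since $\mathrm{nf}_\eta(\lambda\vec x_1.\mathrm{nf}(M\vec x_1))=\mathrm{nf}(M)$, this is equivalent to $\mathrm{nf}(M)\in R$. ∎

## 5. One atom suffices

Let $\alpha_1,\dots,\alpha_r$ be atoms. Choose pairwise distinct $\cap$-free types $K_1,\dots,K_r$ over a single atom $o$, and define the substitution

$$\sigma(\alpha_i)=o\cap(K_i\to o).$$

**Proposition 5.1.** Let $(\Gamma,A)$ be a typing with atoms among $\alpha_1,\dots,\alpha_r$. Every inhabitant of $(\Gamma,A)$ inhabits $(\Gamma\sigma,A\sigma)$, and the two typings have the same β-normal inhabitants.

*Proof.* The first assertion is part of Fact 2. It remains to show that β-normal inhabitants of $(\Gamma\sigma,A\sigma)$ inhabit $(\Gamma,A)$.

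Each component $\vec A\to\alpha_j$ of a type $B$ gives two components of $B\sigma$: the *short* one $\vec A\sigma\to o$ and the *long* one $\vec A\sigma\to K_j\to o$. These are all the components of $B\sigma$.

Thus $B\sigma$ always has components of two different arities. Since $K_i$ is a path, Fact 1 gives $K_i\not\le B\sigma$ for every $B$. Also, comparable $\cap$-free types are equal, by Fact 1 and induction. These two observations imply:

(†) If a component of $B\sigma$ has a last argument that is above $K_i$, then it is the long component arising from a component of $B$ that ends in $\alpha_i$.

*Step 1: $A\sigma\le B\sigma$ implies $A\le B$.* Use induction on the total size of $A$ and $B$. Let $B_1\to\dots\to B_k\to\alpha_i$ be a component of $B$. Its long component is above a component of $A\sigma$. By Fact 1 and (†), the latter arises from some $A_1\to\dots\to A_k\to\alpha_i\in c(A)$ with $B_t\sigma\le A_t\sigma$ for all $t$. By induction $B_t\le A_t$, and Fact 1 gives $A\le B$.

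*Step 2: for β-normal $N$, $\Gamma\sigma\vdash N:A\sigma$ implies $\Gamma\vdash N:A$.* Use induction on $N$, for all $\Gamma$ and $A$. By treating components separately, we may assume $A=B_1\to\dots\to B_k\to\alpha_i$.

If $N$ is an abstraction, it does not have type $o$, so $k\ge1$. Apply Fact 2 and the induction hypothesis to its body.

If $N=xN_1\dots N_m$, apply Fact 2 to its type $\vec B\sigma\to K_i\to o$. By (†), the component of $\Gamma(x)\sigma$ so obtained arises from a component $A_1\to\dots\to A_{m+k}\to\alpha_i$ of $\Gamma(x)$, and

$$\Gamma\sigma\vdash N_t:A_t\sigma\quad(t\le m),\qquad B_t\sigma\le A_{m+t}\sigma\quad(t\le k).$$

The induction hypothesis gives $\Gamma\vdash N_t:A_t$, and Step 1 gives $B_t\le A_{m+t}$. Hence $\Gamma\vdash N:A$. ∎

If $A$ is a path, then $A\sigma$ has two components. The one-atom statements in this paper therefore use the full type syntax of [PS, §2.1], in which a goal may contain intersections in result position.

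## 6. Proofs of Theorem A and Corollary D

**Lemma 6.1.** Every set $L(\tau)$ is regular and bounded.

*Proof.* Write $\tau=(\Gamma,A)$, $\Sigma=\Sigma(\tau)$ and $\Pi=\Pi(\tau)$.

*Regularity.* For $B\in\Sigma$, put $\widehat B=\{P\in\Pi:B\le P\}$. Take the subsets of $\Pi$ as states, with

$$s\cdot t=\{P\in\Pi:\text{some }(B\to P')\in s\text{ has }c(B)\subseteq t\text{ and }P'\le P\},$$

$$\ell(f)=\{(B\to P)\in\Pi:P\in f(\widehat B)\}.$$

Let $\Delta$ be a context with types in $\Sigma$, and let $N\in\Lambda(\operatorname{dom}\Delta)$ be β-normal. We claim that, in the environment $x\mapsto\widehat{\Delta(x)}$, the value of $N$ is $\{P\in\Pi:\Delta\vdash N:P\}$.

Use induction on $N$. Variables and abstractions follow from Fact 2 and (1). Let $N=xN_1\dots N_m$ with $m\ge1$. By the induction hypothesis and the typing rules, each member of the value of $N$ is a type of $N$.

Conversely, suppose $\Delta\vdash N:P$ with $P\in\Pi$, and take the component $A_1\to\dots\to A_m\to P'$ given by Fact 2. By (1), $A_m\to P'\in\Pi$ and $c(A_m)\subseteq\Pi$. By induction, $A_m\to P'$ belongs to the value of $xN_1\dots N_{m-1}$, and $c(A_m)$ is contained in the value of $N_m$. So $P$ belongs to the value of $N$, which proves the claim.

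Take $\Delta=\Gamma$ and accept the states that include $c(A)$. Intersecting with the regular set of βη-normal forms gives $L(\tau)$.

*Boundedness.* Let $b$ be the size of $\tau$, and let $N\in L(\tau)$. Working down from the root, we assign a type in $\Sigma$ to each node and each variable of $N$. The root receives $A$, and free variables receive their types in $\Gamma$.

Suppose the node $\lambda x_1\dots x_l.yN_1\dots N_m$ has type $B\in\Sigma$ under the types already assigned. Choose a component $B_1\to\dots\to B_k\to\beta$ of $B$. By Fact 2, $l\le k\le b$. Assign $B_i$ to $x_i$. Again by Fact 2, the type of $y$ has a component $A_1\to\dots\to A_m\to P'$ such that $N_i$ has type $A_i$. Thus $m\le b$. Assign $A_i$ to $N_i$ and continue.

A variable bound in the prefix of $N_i$ receives a proper subexpression of the type of $y$. So all levels are at most $b$. ∎

Write $B^{(l)}\to o$ for $B\to\dots\to B\to o$ with $l$ copies of $B$.

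**Lemma 6.2.** For every $b\ge1$, one typing over $V$ types all $b$-bounded β-normal forms in $\Lambda(V)$.

*Proof.* Put $\mathcal B_b=\{o\}$ and define, by downward recursion,

$$H_k=\bigcap\{B_1\to\dots\to B_m\to o:0\le m\le2b,\ B_i\in\mathcal B_k\}\qquad(0\le k\le b),$$

$$\mathcal B_{k-1}=\{H_k^{(l)}\to o:0\le l\le b\}\qquad(1\le k\le b).$$

Give every variable in $V$ the type $H_0$, and take the goal $H_0^{(b)}\to o$.

Let $N=\lambda x_1\dots x_l.yN_1\dots N_m$ be $b$-bounded. Put $N'=yN_1\dots N_mx_{l+1}\dots x_b$, with $x_{l+1},\dots,x_b$ fresh. The old variables keep their levels, and each node of $N'$ has at most $2b$ arguments. Give each variable of level $k$ the type $H_k$.

By induction, the body of each node of $N'$ has type $o$. Indeed, suppose its head has level $k$. If $k<b$, each argument has a type $H_{k+1}^{(l')}\to o\in\mathcal B_k$. If $k=b$, no argument is an abstraction, so each has type $o\in\mathcal B_b$. In both cases $H_k$ has the required component.

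Hence $\lambda x_1\dots x_b.N'$ has the goal type, and so does its η-reduct $N$. ∎

**Lemma 6.3.** For typings $\tau_1,\tau_2$ over $V$, there is a typing $\tau$ over $V$ with $\mathrm{Inh}(\tau)\supseteq\mathrm{Inh}(\tau_1)\cup\mathrm{Inh}(\tau_2)$.

*Proof.* Replace the goal of $\tau_i$ by one of its components, of arity $n_i$. Let $n=\max(n_1,n_2)$, and substitute $o^{(n-n_i)}\to o$ for every atom of $\tau_i$. No inhabitants are lost, and the typings now have the form $(\Gamma_i,\ A_{i1}\to\dots\to A_{in}\to o)$. Take the context $x\mapsto\Gamma_1(x)\cap\Gamma_2(x)$ and the goal

$$(A_{11}\cap A_{21})\to\dots\to(A_{1n}\cap A_{2n})\to o.$$

This context is below both contexts, and this goal is above both goals. ∎

**Proof of Theorem A.** The implication (2)⇒(1) is trivial, and (1)⇒(3) is Lemma 6.1.

Assume (3), and let $M_1,\dots,M_k\in\Lambda(V)$ be SN terms with normal forms in $S$. Each $M_i$ has a typing over $V$. By Lemmas 6.2 and 6.3, a single typing types all of $S$ and all the $M_i$. Theorem B with $R=S$ splits it into a typing $\tau'$ that still types the $M_i$ and satisfies $L(\tau')=S$. Proposition 5.1 gives a one-atom typing with the same two properties. ∎

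Neither condition in (3) can be dropped. The set of all closed βη-normal forms is regular but not bounded. The set of Church numerals $\{c_{n^2}:n\ge2\}$ is bounded but not regular. To see this, note that the value of $c_n$ in an automaton is determined by the function $(p,q)\mapsto\mathrm{app}_p^n(q)$, which is ultimately periodic in $n$.

**Proof of Corollary D.** All the constructions above are effective when a regular bounded set is given by an automaton and a bound.

(1) Regular bounded sets are closed under the three operations. Apply Theorem A.

(2) Whether a CDV type $A$ has a closed inhabitant is undecidable [U, SMGB]. By normalization and Proposition 5.1, $A$ has one iff $A\sigma$ has one.

(3) Given $A$, use Theorem A to compute a one-atom type $B$ with $\vdash M:B$ and $L(\emptyset,B)=L(\emptyset,A)\cup\{\mathrm{nf}(M)\}$. Then $A$ is uninhabited iff $(\emptyset,B)$ is a uniqueness typing for $M$ and $\mathrm{nf}(M)\notin L(\emptyset,A)$. The last condition is decidable using the automaton of Lemma 6.1. So deciding uniqueness would decide inhabitation. ∎

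## 7. Proof of Theorem C

We start from the typing of normal forms used in [PS, §5]. We add one extra type to every variable, free or bound, to accommodate the subterms that are erased during reduction.

Let $M$ be SN, and fix a typing $\tau_0$ of $M$ over $V=\mathrm{FV}(M)$. Put $\Sigma=\Sigma(\tau_0)$, $\Pi=\Pi(\tau_0)$ and $J=\bigcap\Sigma$. Let $N=\mathrm{nf}_\beta(M)$, with its bound variables distinct from each other and from $V$.

A *position* is a subterm occurrence of $N$ that is not the left part of an application. For each position $u$ of the form $yu_1\dots u_m$, where $m\ge0$, take a fresh atom $a_u$. For positions $u$ and variables $y$, define

$$A_{\lambda x.u}=X_x\to A_u,\qquad A_u=a_u\quad\text{if }u=yu_1\dots u_m,$$

$$X_y=J\cap\bigcap_{u=yu_1\dots u_m}(A_{u_1}\to\dots\to A_{u_m}\to a_u).$$

The intersection ranges over the positions with head $y$. If there are none, $X_y=J$. The recursion is well founded because, for bound $x$, the type $X_x$ refers only to positions strictly inside the abstraction binding $x$.

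Let $\Delta_u$ assign $X_y$ to each variable $y$ that is in $V$ or bound above $u$.

**Claim 1.** If $U$ is β-normal and $\Delta_u\vdash U:A_u$, then $u\twoheadrightarrow_\eta U$.

Use induction on $u=\lambda x_1\dots x_l.u_0$, where $u_0=yu_1\dots u_m$. By Fact 2, we may write $U=\lambda x_1\dots x_j.U_0$, where $j\le l$, $U_0$ is not an abstraction, and $x_{j+1},\dots,x_l$ are not free in $U_0$. Then

$$\Delta_{u_0}\vdash U_0x_{j+1}\dots x_l:a_{u_0}.$$

Exactly one component in this context ends in $a_{u_0}$. Hence $U_0x_{j+1}\dots x_l=yU_1\dots U_m$ with $\Delta_{u_i}\vdash U_i:A_{u_i}$. By induction,

$$u\twoheadrightarrow_\eta\lambda x_1\dots x_l.U_0x_{j+1}\dots x_l\twoheadrightarrow_\eta U.$$

**Claim 2.** Suppose $\mathrm{nf}_\beta(U)=u$ and $\Theta\vdash U:P$, where $P\in\Pi$, the types of $\Theta$ lie in $\Sigma$, and $\operatorname{dom}\Theta=\operatorname{dom}\Delta_u$. Then $\Delta_u\vdash U:A_u$.

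Use SN induction on $U$.

- If $U$ is an abstraction, write $U=\lambda x.U'$, $u=\lambda x.u'$ and $P=B\to P'$. By (1), the induction hypothesis applies to $\Theta,x:B\vdash U':P'$. Then abstract $x$.
- If $U=yU_1\dots U_m$, then $u=yu_1\dots u_m$ with $\mathrm{nf}_\beta(U_i)=u_i$. By Fact 2 and (1), each $U_i$ has a type in $\Sigma$, and hence one in $\Pi$, in the context $\Theta$. By induction $\Delta_u\vdash U_i:A_{u_i}$, so $\Delta_u\vdash U:a_u$.
- If $U=(\lambda x.U')U''\vec M$, then subject reduction and the induction hypothesis give the head contractum the type $A_u$ in $\Delta_u$. The term $U''$ is typable in $\Theta$. It is therefore typable in $\Delta_u$, since $\Delta_u(y)\le J\le\Theta(y)$ for every $y$. Apply Fact 4.

**Part (1).** Apply Claim 2 to $M$ and a component of the goal of $\tau_0$. It shows that $(\Delta_N,A_N)$ types $M$. By Claim 1 and subject reduction, its β-normal inhabitants are exactly the η-reducts of $N$. Now apply Proposition 5.1.

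**Part (2).** If $M=N$ has size $n$, take $J$ to be a fresh atom instead. Claim 1 is unchanged, and $\Delta_u\vdash u:A_u$ follows directly by induction on $u$.

When the typing is written out, each defining equation for an $A_u$ or an $X_y$ is used exactly once. So the typing has size $O(n)$ and at most $n+1$ atoms. There are at least $2^{t-1}$ distinct $\cap$-free types over $o$ with $t$ arrows, so the $K_i$ in §5 can be chosen of size $O(\log n)$. The substituted typing has size $O(n\log n)$.

**Part (3).** Consider the $m^m$ closed βη-normal forms

$$\lambda fx_1\dots x_m.\,f\,x_{i_1}\dots x_{i_m}\,f\qquad(1\le i_1,\dots,i_m\le m).$$

Each has size $n=3m+4$. No two share a uniqueness typing, even up to renaming the variables of the context. Over a fixed finite set of atoms there are, up to such renaming, only $2^{O(s)}$ typings of size at most $s$. So some term in this family requires $s=\Omega(m\log m)=\Omega(n\log n)$. ∎
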